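\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{A universal lower bound for the second Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma_2(M)$ be the second Yamabe invariant of a closed $n$-manifold $M$. El Sayed proved that a positive lower bound on $\sigma_2$, below a dimensional threshold, survives surgery of codimension at least three. We prove that for $n\geq4$ every closed connected $n$-manifold satisfies $\sigma_2(M)\geq\Lambda_{n,1}$, where $\Lambda_{n,1}>0$ depends only on $n$ and $\Lambda_{n,1}\geq\frac{n-4}{n-2}\sigma(S^n)$. No constant larger than $\sigma(S^n)$ is possible. In particular $M$ has a metric whose Yamabe operator has exactly one negative eigenvalue. In these dimensions this answers a question of Canzani, Gover, Jakobson and Ponge, and it confirms a conjecture of Henry and Petean. We also sharpen the surgery formula for all $n\geq3$, and show that attaching many handles raises $\sigma_2$ to at least $\sigma(S^n)$ in the limit.
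\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent\textbf{The Yamabe operator and the invariants $\sigma(M)$ and $\sigma_2(M)$}\\
Throughout, $n\geq3$, $a:=\frac{4(n-1)}{n-2}$ and $p:=\frac{2n}{n-2}$. Manifolds need not be orientable, and they are assumed connected only where we say so. The Yamabe operator of a Riemannian $n$-manifold $(X,g)$ is $L_g:=a\Delta_g+\Scal_g$, where $\Delta_g\geq0$. Its quadratic form and the Yamabe constant are
$$Q_g(u):=\int_X\big(a|du|^2+\Scal_gu^2\big)\,dv_g,\qquad \mu(X,g):=\inf_{0\neq u\in C_c^\infty(X)}\frac{Q_g(u)}{\|u\|_p^2}.$$
The Yamabe invariant of a closed manifold $M$ is $\sigma(M):=\sup_g\mu(M,g)$. It is positive exactly when $M$ has a metric of positive scalar curvature. We write
$$Y_n:=\sigma(S^n)=n(n-1)\omega_n^{2/n},$$
where $\omega_n$ is the volume of the unit $n$-sphere. One always has $\mu(X,g)\leq Y_n$, with equality if $X$ is conformal to an open subset of $\R^n$; see \cite{Aubin}.

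Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY} showed that surgeries of dimension $k\leq n-3$ preserve the condition $\sigma>0$. After work of Kobayashi \cite{Kob} and Petean--Yun \cite{PY}, Ammann, Dahl and Humbert \cite{ADH} made this quantitative: such a surgery cannot decrease $\min(\sigma,\Lambda)$, for a dimensional constant $\Lambda>0$.

For closed $M$, let $\lambda_1(g)\leq\lambda_2(g)\leq\cdots$ be the eigenvalues of $L_g$. Their signs are conformal invariants. The second Yamabe constant \cite{AH,ES1} and the second Yamabe invariant \cite{ES} are
$$\mu_2(M,g):=\inf_{\tilde g\in[g]}\lambda_2(\tilde g)\Vol(M,\tilde g)^{2/n},\qquad\sigma_2(M):=\sup_g\mu_2(M,g).$$
Our starting point is the following result.

\begin{theorem}[El Sayed \cite{ES}]\label{thmES}
There is $\Lambda_n>0$ with the following property. If $M$ is a closed $n$-manifold with $\sigma_2(M)>0$, and $N$ results from a surgery of dimension $k\leq n-3$ on $M$, then $\sigma_2(N)\geq\min(\sigma_2(M),\Lambda_n)$.
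\end{theorem}

To use this theorem one needs a manifold $M$ on which a lower bound is already known. By cobordism theory, El Sayed deduced a uniform positive lower bound for simply connected manifolds of dimension $n\geq5$ that are either non-spin, or spin with $\alpha$-genus satisfying $|\alpha|\leq1$.

For general manifolds even the sign of $\sigma_2$ was open. Canzani, Gover, Jakobson and Ponge \cite[Problem J]{CGJP} asked whether, on a manifold with no metric of nonnegative scalar curvature, every Yamabe operator has at least two negative eigenvalues. Henry and Petean \cite{HP} studied the least possible number of nonpositive eigenvalues. Following B\"ar and Dahl \cite{BD}, they bounded it by $|\alpha(M)|$ for simply connected spin manifolds of dimension $n\geq5$, and they conjectured that for these manifolds it is at most one.

Our main result shows that for $n\geq4$ a bound of the type in Theorem \ref{thmES} holds on every connected manifold, with no hypothesis on how it was obtained. The constants $\Lambda_{n,k}\in(0,Y_n]$ are infima of Yamabe constants of model spaces; see Section \ref{secconst}.

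\begin{theorem}\label{main}
Every closed connected manifold $M$ of dimension $n\geq4$ satisfies
$$\sigma_2(M)\geq\Lambda_{n,1}>0.$$
Here $\Lambda_{4,1}\geq0.63\,Y_4$, and for $n\geq5$
\begin{equation}\label{explicit}
\Lambda_{n,1}\geq\frac{(n-1)^{2/n}(n-4)^{(n-2)/n}}{n-2}\,Y_n\geq\frac{n-4}{n-2}\,Y_n.
\end{equation}
\end{theorem}

If $\sigma(M)\leq0$ then $\sigma_2(M)\leq Y_n$, so the constant is optimal up to a factor which tends to $1$ as $n\to\infty$. Theorem \ref{main} follows from two results that hold for all $n\geq3$. The first contains Theorem \ref{thmES}. It also gives information above the threshold, and removes the threshold when $k=0$, which is the only case in dimension three.

\begin{theorem}\label{surgery}
Let $M$ be a closed $n$-manifold with $\sigma_2(M)>0$, and let $N$ result from a surgery of dimension $0\leq k\leq n-3$ on $M$. Then
$$\sigma_2(N)\geq\min(\sigma_2(M),\Lambda_{n,k})\qquad\text{and}\qquad\sigma_2(N)\geq\frac{\Lambda_{n,k}}{Y_n}\,\sigma_2(M).$$
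If $k=0$, then $\sigma_2(N)\geq\sigma_2(M)$.
\end{theorem}

The second result has the sharp constant. For connected $M$, let $M_\ell$ be the connected sum of $M$ with $\ell$ copies of $S^1\times S^{n-1}$.

\begin{theorem}\label{stable}
For every closed connected $n$-manifold $M$, the limit of $\sigma_2(M_\ell)$ exists and
$$\lim_{\ell\to\infty}\sigma_2(M_\ell)\geq Y_n.$$
Equality holds if $\sigma(M_\ell)\leq0$ for all $\ell$, in particular if $n\geq4$ and $\sigma(M)\leq0$.
\end{theorem}

Let us describe the strategy. A handle of radius $\ep$ joining two points $x$ and $x'$ changes $Q_g(u)$ by approximately $-2\kappa\,u(x)u(x')$, where $\kappa$ is a positive multiple of $\ep^{n-2}$. With many handles we can therefore subtract from $Q_g$ the form of any symmetric kernel $K(x,y)>0$. A pointwise positive kernel need not define a positive operator. We take $K=A-D\,\Pi$, where $\Pi$ is the kernel of the projection onto the low eigenspaces of $\Delta_g$ and $A\gg D\gg1$. The constant $A$ has rank one and affects only one direction, while $D\,\Pi$ raises all the other low modes. This gives Theorem \ref{stable}. For $n\geq4$ the handles can then be removed by surgeries of dimension one, to which Theorem \ref{surgery} applies.

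It is known that many thin handles can produce a nonlocal limit for the Laplace--Beltrami operator; see Notarantonio \cite{Not}, Khrabustovskyi \cite{Khr} and the account in \cite{AP}. The new points here are the choice of kernel for the Yamabe operator and the control of the sharp Sobolev constant. Cancelling a $0$-surgery by a $1$-surgery is a standard device, also used in \cite{HP}. The metrics in the proof of Theorem \ref{surgery} are a variant of those of \cite{ADH}, but we estimate them by localization instead of the blow-up analysis of \cite{ADH,ES}.

\begin{corollary}\label{cor}
Let $M$ be closed and connected, of dimension $n\geq4$. Then $M$ has a metric $g$ with $\lambda_1(g)<0<\lambda_2(g)$. Every integer $j\geq1$ is the number of negative eigenvalues of the Yamabe operator of some metric on $M$.
\end{corollary}

So the question of \cite{CGJP} has a negative answer on every connected manifold of dimension $n\geq4$, and the conjecture of \cite{HP} holds without simple connectivity. We do not know whether Theorem \ref{main} has an analogue for $n=3$, or whether $\Lambda_{n,1}$ can be replaced by $Y_n$.

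\section{Yamabe constants and potentials}

The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. A \emph{potential} on a Riemannian $n$-manifold $(X,g)$ is a locally bounded function $V\geq0$ in $L^{n/2}(X)$. Let $\ind(g,V)$ be the index of $Q_g(u)-\int Vu^2\,dv_g$ on $C_c^\infty(X)$. We set $E_0:=0$ and, for $j=1,2$,
$$E_j(X,g):=\inf\Big\{\int_XV^{n/2}\,dv_g\ :\ \ind(g,V)\geq j\Big\}.$$
These numbers are conformally invariant, because $Q_{\phi^{p-2}g}(u)=Q_g(\phi u)$. Conformal eigenvalues are also described by potentials in \cite[Section 4]{HPP}, and parts (3) and (4) below go back to \cite{AH}. We write $x_+:=\max(x,0)$.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item $E_1(X,g)=\mu(X,g)_+^{n/2}$.
\item If $X$ is closed, then $E_2(X,g)=\mu_2(X,g)_+^{n/2}$.
\item If $X$ is connected, then $E_2(X,g)\geq2E_1(X,g)$.
\item If $X$ is closed, then $E_2(X,g)\leq E_1(X,g)+Y_n^{n/2}$.
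\item If $\Lambda>0$ and $Q_g(u)\geq\Lambda\|u\|_p^2$ on the kernel of a linear form on $C_c^\infty(X)$, then $E_2(X,g)\geq\Lambda^{n/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality $\int Vu^2\leq\|V\|_{n/2}\|u\|_p^2$ gives ``$\geq$'' in (1). It also gives (5), since every two-dimensional space meets the kernel nontrivially. For ``$\leq$'' in (1), let $\lambda>\mu(X,g)_+$, choose $u$ with $\|u\|_p=1$ and $Q_g(u)<\lambda$, and take $V=\lambda|u|^{p-2}$.

(2) The condition $\ind(g,V)\geq2$ is open in $L^{n/2}$, so we may restrict to smooth $V>0$. The condition then says that $\lambda_2(Vg)<1$, while $\int V^{n/2}dv_g=\Vol(X,Vg)$. The claim follows by scaling.

(3) Let $\ind(g,V)\geq2$. On a large connected relatively compact domain, the second Dirichlet eigenvalue of $L_g-V$ is negative. A corresponding eigenfunction $f$ changes sign, and its positive and negative parts satisfy $Q_g(f^\pm)<\int V(f^\pm)^2$. By H\"older's inequality, the integral of $V^{n/2}$ over each of the sets $\{\pm f>0\}$ is at least $\mu(X,g)_+^{n/2}$.

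(4) Let $Q_g(u_1)<\int V_1u_1^2$. Points have zero capacity, so we may assume that $u_1$ vanishes on a ball $B$. Given $\delta>0$, by (1) there are $u_2\in C_c^\infty(B)$ and a bounded potential $V_2$ with $Q_g(u_2)<\int V_2u_2^2$ and $\int V_2^{n/2}\leq Y_n^{n/2}+\delta$. Then $\ind(g,\max(V_1,V_2))\geq2$.
\end{proof}

\begin{lemma}\label{perturb}
Let $(M,g)$ be closed. There is $C=C(g)$ with the following property. If $0<\eta<1$, $j\in\{1,2\}$, and the form $Q_g(u)-\int Vu^2-\eta\|u\|_{H^1}^2$ has index at least $j$, then
$$\|V\|_{n/2}\geq E_j(M,g)^{2/n}-C\eta.$$
\end{lemma}

\begin{proof}
We have $\|u\|_{H^1}^2\leq Q_g(u)+C'\|u\|_2^2$. Hence $\ind\big(g,(V+C'\eta)/(1-\eta)\big)\geq j$.
\end{proof}

We will also use the IMS localization formula \cite{CFKS}. If finitely many smooth functions satisfy $\sum\chi_i^2=1$, then
\begin{equation}\label{IMS}
Q_g(u)=\sum_iQ_g(\chi_iu)-a\int\sum_i|d\chi_i|^2u^2\,dv_g,\qquad\|u\|_p^2\leq\sum_i\|\chi_iu\|_p^2.
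\end{equation}
The identity follows by expanding $|d(\chi_iu)|^2$. The inequality is the triangle inequality in $L^{p/2}$.

\section{The constants $\Lambda_{n,k}$}\label{secconst}

\subsection{Definition and first properties}
Let $0\leq k\leq n-3$ and $m:=n-k-1\geq2$. We denote Euclidean metrics by $\xi$ and the unit round metric by $g_{S^m}$. For $c\in[0,1]$, the space $\mathbb H_c^{k+1}:=(\R\times\R^k,dt^2+e^{2ct}\xi)$ has constant curvature $-c^2$. Let $G_c$ be the product metric on $\mathbb H_c^{k+1}\times S^m$.

\begin{definition}
$\displaystyle\Lambda_{n,k}:=\inf_{c\in[0,1]}\mu(\mathbb H_c^{k+1}\times S^m,G_c)$.
\end{definition}

This is the constant called $\Lambda^{(0)}_{n,k}$ in \cite{ADHprod}. The constants in \cite{ADH,ES} are defined instead through solutions of the Yamabe equation on the same spaces.

\begin{lemma}\label{model}
For $c\in[0,1]$ and $u\in C_c^\infty(\mathbb H_c^{k+1}\times S^m)$ we have
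$$\|u\|_2^2\leq Q_{G_c}(u),\qquad\|u\|_{H^1}^2\leq(n^2+2)\,Q_{G_c}(u).$$
Moreover $0<\Lambda_{n,k}\leq Y_n$ and $\Lambda_{n,0}=Y_n$.
\end{lemma}

\begin{proof}
The scalar curvature is $m(m-1)-k(k+1)c^2$. Also $\int(\partial_tu)^2e^{kct}dt\geq\frac{k^2c^2}4\int u^2e^{kct}dt$. Therefore
$$Q_{G_c}(u)\geq\Big(m(m-1)-k(k+1)c^2+\frac a4k^2c^2\Big)\|u\|_2^2.$$
The coefficient is affine in $c^2$. It equals $m(m-1)$ at $c=0$ and $\frac a4(m-1)^2$ at $c=1$, so it is at least $1$. The second inequality follows because $|\Scal_{G_c}|\leq n^2$.

The metrics $G_c$ are complete, with sectional curvature in $[-1,1]$ and injectivity radius $\pi$. So the embedding $H^1\subset L^p$ holds with a constant independent of $c$, and $\Lambda_{n,k}>0$. For $k=0$ the model is $\R\times S^{n-1}$, which is conformal to $\R^n\setminus\{0\}$.
\end{proof}

\subsection{An explicit bound for $k=1$}
The estimate $\inf_{c\in[0,1]}\mu(\mathbb H_c^2\times S^2)\geq0.63\,Y_4$ in Theorem \ref{main} is due to Ammann, Dahl and Humbert \cite[Section 4.2]{ADHlow}, who use work of Petean and Ruiz \cite{PR}. They also bound $\Lambda_{n,1}$ for $n=5,9,10$; their bound is better than \eqref{explicit} for $n=5$ and weaker for $n=9,10$. The next proof adapts the mixed norm argument of \cite{ADHprod} to a factor of dimension two.

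\begin{prop}\label{propexplicit}
Inequality \eqref{explicit} holds for all $n\geq5$.
\end{prop}

\begin{proof}
Here $m=n-2\geq3$ and $p=2+4/m$. The Euclidean isoperimetric inequality holds on $\mathbb H^2_c$, so $4\pi\int F^2\leq(\int|dF|)^2$ for $F\in C_c^\infty(\mathbb H^2_c)$. Taking $F=f^2$ gives $\pi\int f^4\leq\int f^2\int|df|^2$. By H\"older's inequality,
$$\int|f|^p\leq\Big(\int f^4\Big)^{2/m}\Big(\int f^2\Big)^{1-2/m}\leq\Big(\frac1\pi\int|df|^2\Big)^{2/m}\int f^2.$$
For $u\in C_c^\infty(\mathbb H_c^2\times S^m)$, split $du=d_1u+d_2u$ along the two factors and put
$$A:=\int|d_1u|^2,\qquad B:=\int\Big(|d_2u|^2+\frac{m(m-2)}4u^2\Big),\qquad\phi(y):=\|u(\cdot,y)\|_{L^2(\mathbb H_c^2)}.$$
The function $\phi$ is Lipschitz, and $|d\phi|^2\leq\int_{\mathbb H^2_c}|d_2u|^2$ almost everywhere. We apply the previous inequality to $u(\cdot,y)$ and integrate in $y$. H\"older's inequality and the sharp Sobolev inequality on $S^m$ give
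$$\int|u|^p\leq\Big(\frac A\pi\Big)^{2/m}\|\phi\|^2_{\frac{2m}{m-2}}\leq\Big(\frac A{\pi\omega_m}\Big)^{2/m}\frac{4B}{m(m-2)}.$$
Next, $\Scal_{G_c}\geq m(m-1)-2=a\,\frac{m(m-2)}4$. By the weighted arithmetic-geometric mean inequality,
$$Q_{G_c}(u)\geq a(A+B)\geq an\Big(\frac A2\Big)^{\frac2n}\Big(\frac Bm\Big)^{\frac mn}\geq an\Big(\frac{\pi\omega_m}2\Big)^{\frac2n}\Big(\frac{m-2}4\Big)^{\frac mn}\|u\|_p^2.$$
Since $2\pi\omega_{n-2}=(n-1)\omega_n$, this is \eqref{explicit}.
\end{proof}

\section{The surgery formula}

Theorem \ref{surgery} is a consequence of the following statement about metrics.

\begin{theorem}\label{surgerymetric}
Let $(M,g)$ be closed, and let $N$ result from a surgery of dimension $0\leq k\leq n-3$ on $M$. For every $\delta>0$ there is a metric $\tilde g$ on $N$ such that, for $j=1,2$,
$$E_j(N,\tilde g)\geq\min_{0\leq i\leq j}\Big(E_i(M,g)+(j-i)\Lambda_{n,k}^{n/2}\Big)-\delta.$$
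\end{theorem}

Indeed, for $j=2$ the minimum is at least $\min(E_2(M,g),\Lambda_{n,k}^{n/2})$. By Lemma \ref{basic}(1) and (4), we have $E_2(M,g)\leq E_i(M,g)+(2-i)Y_n^{n/2}$ for $i=0,1,2$. So the minimum is also at least $(\Lambda_{n,k}/Y_n)^{n/2}E_2(M,g)$. Theorem \ref{surgery} now follows from Lemma \ref{basic}(2) and $\Lambda_{n,0}=Y_n$, by taking the supremum over $g$.

\subsection{Construction of the metric $g_T$}

\subsubsection{Reduction to a product metric}
After an isotopy, the embedding that defines the surgery is given by the normal exponential map of $S^k\subset M$ and an orthonormal framing. Let $h$ be the induced metric on $S^k$ and $r$ the distance to $S^k$. Near $S^k$ we have $g=h+\xi+\Theta$, where the smooth tensor $\Theta$ vanishes along $S^k$. Since $n-k\geq3$, Hardy's inequality in the normal directions gives, for small $r_0$,
\begin{equation}\label{hardy}
\int_{\{r<r_0\}}r^{-2}u^2\,dv_g\leq C\|u\|^2_{H^1(M)}.
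\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$. For small $s$, put $g_s:=g-\chi(r/s)\Theta$. Then $|g_s-g|\leq Cs$. The difference of the scalar curvatures is supported in $\{r\leq2s\}$, where it is bounded by $C/s\leq4Cs/r^2$. By \eqref{hardy},
$$|Q_{g_s}(u)-Q_g(u)|\leq Cs\|u\|_{H^1}^2.$$
Lemma \ref{perturb}, applied to the potentials $V\,dv_{g_s}/dv_g$, shows that $\liminf_{s\to0}E_j(M,g_s)\geq E_j(M,g)$. We may therefore assume that $g=h+\xi$ on $\{r<2r_0\}$ for some $r_0>0$.

\subsubsection{Definition of $g_T$}
Let $F>0$ be smooth on $M\setminus S^k$, with $F=1/r$ for $r\leq r_0$. In terms of $t:=-\ln r$,
$$F^2g=dt^2+e^{2t}h+g_{S^m}\quad\text{on }\{0<r<r_0\}.$$
Fix a metric $\gamma$ on the closed ball $\bar B^{k+1}$ that equals $ds^2+h$ on a collar $[0,1]\times S^k$ of the boundary $\{s=0\}$. For large $T$, choose a smooth function $f$ on $(T,\infty)$ such that
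$$f(t)=t\ \text{ for }t\leq2T,\qquad0\leq f'\leq1,\qquad|f''|\leq2/T,$$
and such that $f$ equals a constant $\ln A_T$ on $[3T,\infty)$. Note that $A_T\geq e^{2T}$. We set
$$D_T:=\big((T,3T]\times S^k,\ dt^2+e^{2f}h\big)\cup\big(\bar B^{k+1},A_T^2\gamma\big),\qquad Z_T:=D_T\times S^m,$$
where the two pieces are glued by putting $t=3T+A_Ts$ on the collar. The metric of $D_T$ is smooth, and equals $dt^2+e^{2f}h$ for $T<t\leq3T+A_T$.

The connected manifold $Z_T$ and the manifold $(\{r>e^{-2T}\},F^2g)$ agree on $\{T<t<2T\}$. Their union is $N$, and we call the resulting metric $g_T$.

\subsection{A preliminary result}

\begin{lemma}\label{cap}
We have $\liminf_{T\to\infty}\mu(Z_T,g_T)\geq\Lambda_{n,k}$. For large $T$, all $u\in C_c^\infty(Z_T)$ satisfy $Q_{g_T}(u)\geq\frac12\|u\|_2^2$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. Call an open set $U\subset D_T$ \emph{good} if, for some $c\in[0,1]$, two conditions hold. First, $|\Scal+k(k+1)c^2|\leq\eta$ on $U$. Second, $U$ has an open embedding in $\mathbb H_c^{k+1}$ under which the two metrics agree up to a factor $e^{\pm\eta}$.

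If $u$ is supported in $U\times S^m$ with $U$ good, then $|Q_{g_T}(u)-Q_{G_c}(u)|\leq C\eta\|u\|^2_{H^1(G_c)}$. Here and in the rest of this proof $C=C(n)$. By Lemma \ref{model},
\begin{equation}\label{good}
Q_{g_T}(u)\geq(1-C\eta)\max\big(\Lambda_{n,k}\|u\|_p^2,\ \|u\|_2^2\big).
\end{equation}
Suppose that there are finitely many smooth functions $\chi_i$ on $D_T$, each supported in a good set, with $\sum\chi_i^2=1$ and $\sum|d\chi_i|^2\leq\eta$. The error term in \eqref{IMS} is then at most $a\eta\sum\|\chi_iu\|_2^2\leq C\eta\sum Q_{g_T}(\chi_iu)$. So \eqref{good} holds, with a larger $C$, for all $u\in C_c^\infty(Z_T)$. This proves the lemma, provided that such functions exist for all large $T$.

Choose $0\leq\beta\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\beta(t-i)^2=1$. Put $R:=T^{1/4}$ and $\beta_i:=\beta(t/R-i)$, and let $i_0$ be the least integer with $(i_0-1)R\geq3T$. Let $\beta_\infty$ equal $\beta_{i_0}$ for $t\leq i_0R$ and $1$ on the rest of $D_T$. It is smooth, it is supported in the interior of $\bar B^{k+1}$, and $\beta_\infty^2+\sum_{i<i_0}\beta_i^2=1$.

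Independently of $T$, fix finite families $(\psi_l)$ on $S^k$ and $(\psi_l')$ on $\bar B^{k+1}$ whose squares sum to $1$. We take them supported in charts in which $h$, respectively $\gamma$, agrees with $\xi$ up to a factor $e^{\pm\eta/2}$. Our functions are the nonzero $\beta_i\psi_l$ with $i<i_0$, together with the $\beta_\infty\psi_l'$. The sum of their squared gradients is $O(R^{-2}+e^{-2T})$.

It remains to check the supports. For $\beta_\infty\psi'_l$, take $c=0$ and multiply the chart by $A_T$. For $\beta_i\psi_l$, pick $t_i>T$ with $|t_i-iR|<R$ and put $c:=f'(t_i)$. For $t>T$ with $|t-iR|<R$ we have, uniformly in $i$,
$$f'(t)-c=O(R/T),\qquad f(t)-f(t_i)-c(t-t_i)=O(R^2/T).$$
The scalar curvature of $D_T$ there is $e^{-2f}\Scal_h-2kf''-k(k+1)(f')^2$. Hence, for large $T$, the map $(t,x)\mapsto(t-t_i,e^{f(t_i)}x)$ shows that the support lies in a good set.
\end{proof}

\subsection{Proof of Theorem \ref{surgerymetric}}
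Take $T=J^2$, where $J$ is a large integer. Let $V$ be a potential on $N$ with $\ind(g_T,V)\geq j$. The constants $C$ below do not depend on $J$ or $V$.

\medskip\noindent\textbf{Step 1: Cutting the neck.}
Divide $[T,2T]$ into $J$ intervals of length $J$. One of them, $I$, satisfies
$$\int_{\{t\in I\}}V^{n/2}\leq\frac1J\int_NV^{n/2}.$$
Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, such that $|d\chi_l|\leq C/J$ and $d\chi_l$ is supported in the interior of $\{t\in I\}$. We take $\chi_1=1$ on the side of $M$ and $\chi_2=1$ on the side of $\bar B^{k+1}\times S^m$. Let $V_l$ equal $V$ on the support of $\chi_l$ and $0$ elsewhere. Then
\begin{equation}\label{overlap}
\int V_1^{n/2}+\int V_2^{n/2}\leq\Big(1+\frac1J\Big)\int V^{n/2},
\end{equation}
and by \eqref{IMS}
$$Q_{g_T}(u)-\int Vu^2\geq\sum_{l=1}^2\Big(Q_{g_T}(\chi_lu)-\int V_l(\chi_lu)^2-\frac C{J^2}\int_{\{t\in I\}}(\chi_lu)^2\Big).$$
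Put $u_1:=F^{(n-2)/2}\chi_1u\in C^\infty(M)$ and $u_2:=\chi_2u\in C_c^\infty(Z_T)$. We use conformal covariance and \eqref{hardy} for $l=1$, and Lemma \ref{cap} for $l=2$. The right hand side is then at least $q_1(u_1)+q_2(u_2)$, where
\begin{align*}
q_1(u_1)&:=Q_g(u_1)-\int_MF^2V_1u_1^2\,dv_g-CJ^{-2}\|u_1\|^2_{H^1(M,g)},\\
q_2(u_2)&:=(1-CJ^{-2})\,Q_{g_T}(u_2)-\int_{Z_T}V_2u_2^2\,dv_{g_T}.
\end{align*}

\noindent\textbf{Step 2: Conclusion.}
The map $u\mapsto(u_1,u_2)$ is linear and injective, and the index is additive under direct sums. So there is $i\in\{0,\dots,j\}$ such that $q_1$ has index at least $i$ and $q_2$ has index at least $j-i$. Lemma \ref{perturb} gives
$$\int V_1^{n/2}dv_{g_T}=\int(F^2V_1)^{n/2}dv_g\geq E_i(M,g)-o(1).$$
Lemma \ref{basic}(1), (3) and Lemma \ref{cap} give
$$\int V_2^{n/2}dv_{g_T}\geq(1-CJ^{-2})^{n/2}E_{j-i}(Z_T,g_T)\geq(j-i)\Lambda_{n,k}^{n/2}-o(1).$$
Both error terms tend to $0$ as $J\to\infty$, uniformly in $V$. By \eqref{overlap}, the metric $\tilde g=g_T$ has the required property for large $J$.\qed

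\begin{remark}
For $\sigma(M)>0$, the case $j=1$ is the surgery formula of \cite{ADH} with the constant of Section \ref{secconst}. This constant was obtained in \cite{ADHsq,ADHlow} for $k\leq n-4$ and for $n\leq6$. The proof above also covers $k=n-3$ with $n\geq7$.
\end{remark}

\section{Main theorem}

Theorems \ref{main} and \ref{stable} rest on the following result.

\begin{theorem}\label{handles}
Let $M$ be closed and connected, of dimension $n\geq3$, and let $0<\Lambda<Y_n$. There are an integer $\ell$, a metric $G$ on $M_\ell$ and a linear form on $H^1(M_\ell)$ on whose kernel $Q_G(u)\geq\Lambda\|u\|_p^2$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{stable} and \ref{main}]
By Theorem \ref{handles} and Lemma \ref{basic}(2), (5), we have $\sigma_2(M_\ell)\geq\Lambda$ for some $\ell$. From this index on the sequence is nondecreasing, by Theorem \ref{surgery} with $k=0$, and it is bounded by Lemma \ref{basic}(4). As $\Lambda<Y_n$ is arbitrary, its limit is at least $Y_n$. If $\sigma(M_\ell)\leq0$, then $\sigma_2(M_\ell)\leq Y_n$ by Lemma \ref{basic}(4).

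Now let $n\geq4$, so that $1\leq n-3$. Surgery on $S^1\times\{\mathrm{pt}\}$ turns $S^1\times S^{n-1}$ into $S^n$. Hence $M$ is obtained from $M_\ell$ by $\ell$ surgeries of dimension one. By \cite{GL,SY}, $\sigma(M)\leq0$ therefore implies $\sigma(M_\ell)\leq0$. This completes the proof of Theorem \ref{stable}.

Applying Theorem \ref{surgery} to these $\ell$ surgeries gives $\sigma_2(M)\geq\min(\Lambda,\Lambda_{n,1})$. Letting $\Lambda\to Y_n$ we get $\sigma_2(M)\geq\Lambda_{n,1}$. The bounds on $\Lambda_{n,1}$ are those of Section \ref{secconst}.
\end{proof}

The rest of this section proves Theorem \ref{handles}. We fix a metric $g$ on $M$ and a number $\Lambda'\in(\Lambda,Y_n)$.

\subsection{Construction of the metrics $G_\nu$}

\subsubsection{Flattening near a finite set}\label{flatten}
Let $\rho>0$ be small, and let $P\subset M$ be a finite set such that the balls $B(x,2\rho)$, $x\in P$, are disjoint. In normal coordinates $z$ centred at $x\in P$, replace $g$ by
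$$\hat g:=g-\chi(|z|/\rho)(g-\xi),$$
with the same cut-off function $\chi$ as before. Then $\hat g=\xi$ on each $B(x,\rho)$. The derivatives of $g-\xi$ of order $i\leq2$ are $O(|z|^{2-i})$, uniformly in $x$. So there is a constant $C_0$, \emph{depending only on $g$}, such that
\begin{equation}\label{C0}
|\hat g-g|\leq C_0\rho^2,\qquad|\Scal_{\hat g}|\leq C_0.
\end{equation}

\subsubsection{Choice of the kernel}
For a continuous function $K$ on $M\times M$ we write $K[v]:=\iint K(x,y)v(x)v(y)\,dv_g(x)\,dv_g(y)$.

\begin{lemma}\label{kernel}
There are a smooth symmetric function $K>0$ on $M\times M$ and a constant $A$ such that all $v\in H^1(M,g)$ satisfy
$$a\|dv\|_2^2-C_0\|v\|_2^2-K[v]\geq\Lambda'\|v\|_p^2-A\Big(\int_Mv\,dv_g\Big)^2.$$
\end{lemma}

\begin{proof}
Aubin's Sobolev inequality \cite[Chapter 2]{Aubin} states that for every $\lambda<Y_n$ there is $B_\lambda$ with $\lambda\|v\|_p^2\leq a\|dv\|_2^2+B_\lambda\|v\|_2^2$. Hence there are $\theta\in(0,1)$ and $B>0$ such that
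$$\Lambda'\|v\|_p^2\leq(1-\theta)a\|dv\|_2^2+B\|v\|_2^2.$$
Put $D:=B+C_0$. Let $\Pi$ be the kernel of the orthogonal projection onto the sum of the eigenspaces of $\Delta_g$ with eigenvalue less than $D/(\theta a)$. It is smooth and symmetric, and
$$D\|v\|_2^2\leq\theta a\|dv\|_2^2+D\,\Pi[v].$$
Choose $A>D\max\Pi$ and set $K:=A-D\,\Pi$. Then $D\,\Pi[v]=A(\int v)^2-K[v]$, and the lemma follows by adding the two inequalities.
\end{proof}

\subsubsection{Position of the handles}

\begin{lemma}\label{points}
There is $c_1>0$, and for each integer $\nu\geq1$ there are a number $\kappa_\nu>0$, a finite set $P_\nu\subset M$ and an involution $x\mapsto x'$ of $P_\nu$ without fixed points, such that:
\begin{enumerate}
\item $\kappa_\nu\to0$, and the balls $B(x,2\rho_\nu)$, $x\in P_\nu$, are disjoint, where $\rho_\nu^n:=c_1\kappa_\nu$;
\item the measures $\kappa_\nu\sum_{x\in P_\nu}\delta_{(x,x')}$ converge weakly to $K\,dv_g\,dv_g$ on $M\times M$.
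\end{enumerate}
\end{lemma}

\begin{proof}
Given $\nu$, choose disjoint open sets $U_1,\dots,U_b$ of diameter less than $1/\nu$ that cover $M$ up to a null set. For all small $\rho$, each $U_i$ contains at least $c(n)\Vol(U_i)\rho^{-n}$ disjoint balls of radius $2\rho$. To see this, take a maximal $4\rho$-separated subset of a compact subset of $U_i$ that has at least half its volume.

Put $c_1:=c(n)/(\Vol(M)\max K)$. Choose $\kappa_\nu<1/(\nu b^2)$ so small that the above holds for $\rho=\rho_\nu$. For each $i<l$, form
$$\Big\lfloor\kappa_\nu^{-1}\iint_{U_i\times U_l}K\Big\rfloor$$
pairs $\{x,x'\}$ of centres with $x\in U_i$ and $x'\in U_l$, using no centre twice. This is possible, since the number of centres needed in $U_i$ is at most $\kappa_\nu^{-1}\Vol(U_i)\Vol(M)\max K=c(n)\Vol(U_i)\rho_\nu^{-n}$.

For $i\neq l$, the two measures in (2) give $U_i\times U_l$ the same mass up to $\kappa_\nu$. These errors add up to at most $1/\nu$. The volume of $\bigcup_iU_i\times U_i$ tends to $0$, as do the diameters of the $U_i$. This proves (2).
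\end{proof}

\subsubsection{Definition of $G_\nu$}
From now on $\nu$ is large, and we often omit it from the notation. Let $\hat g$ be the metric of Paragraph \ref{flatten} for $P=P_\nu$ and $\rho=\rho_\nu$. Define $\ep>0$ by
\begin{equation}\label{kappa}
\kappa=a(n-2)\omega_{n-1}\ep^{n-2}.
\end{equation}
Thus $\ep^{n-2}$ is a fixed multiple of $\rho^n$, and $\ep/\rho\to0$. Put
$$X:=M\setminus\bigcup_{x\in P}B(x,\ep).$$
For each pair $\{x,x'\}$, glue $\partial B(x,\ep)$ to $\partial B(x',\ep)$ by identifying points with the same coordinate $z$. If $M$ is orientable, we choose the coordinates at $x$ and $x'$ with opposite orientations. The result is $M_\ell$, where $2\ell$ is the cardinality of $P$. (If $M$ is not orientable, the orientations do not affect the diffeomorphism type.)

Let $\psi>0$ be smooth on $X$ and equal to $|z|^{-(n-2)/2}$ near each boundary sphere. Near these spheres the metric
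$$G_\nu:=\psi^{p-2}\hat g$$
is that of the standard cylinder. It therefore defines a smooth metric on $M_\ell$.

Let $\cH$ be the space of $u\in H^1(X)$ whose traces on paired spheres agree. The map $u\mapsto u/\psi$ identifies $\cH$ with $H^1(M_\ell)$, and $\|u/\psi\|_{L^p(G_\nu)}=\|u\|_{L^p(\hat g)}$. The outward normal derivative of $\ln\psi$ on $\partial X$ is $\frac{n-2}{2\ep}$. So the formula $\Scal_{G_\nu}=\psi^{1-p}L_{\hat g}\psi$ and an integration by parts give $Q_{G_\nu}(u/\psi)=\cQ(u)$, where
\begin{equation}\label{form}
\cQ(u):=\int_X\big(a|du|^2+\Scal_{\hat g}u^2\big)-\frac{a(n-2)}{2\ep}\int_{\partial X}u^2.
\end{equation}
Unless stated otherwise, integrals and norms now refer to $\hat g$, and sums run over all $x\in P$. Constants $C$ depend only on $g$, $K$ and $\Lambda$.

\subsection{Two preliminary results}
Near $x\in P$ we write $z=r\vartheta$ with $r=|z|$ and $\vartheta\in S^{n-1}$. For $\ep\leq s\leq s'\leq\rho$, the Cauchy--Schwarz inequality gives
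\begin{equation}\label{radial}
|u(s\vartheta)-u(s'\vartheta)|^2\leq\frac{s^{2-n}}{n-2}\int_s^\rho|\partial_ru(r\vartheta)|^2r^{n-1}\,dr.
\end{equation}

\begin{lemma}\label{coercive}
All $u\in\cH$ satisfy $\frac a4\|du\|_2^2-C\|u\|_2^2\leq\cQ(u)\leq C\|u\|_{H^1}^2$.
\end{lemma}

\begin{proof}
Use \eqref{radial} with $s=\ep$, and the inequality $(y_1+y_2)^2\leq\frac32y_1^2+3y_2^2$. Integrating in $\vartheta$ and averaging over $s'\in(\rho/2,\rho)$, we obtain
$$\frac{n-2}{2\ep}\int_{\{r=\ep\}}u^2\leq\frac34\int_{\{\ep<r<\rho\}}|du|^2+C\,\frac{\ep^{n-2}}{\rho^n}\int_{\{\rho/2<r<\rho\}}u^2.$$
The ratio $\ep^{n-2}/\rho^n$ does not depend on $\nu$. Summing over $x$ and using \eqref{C0} gives the lower bound. The upper bound is clear from \eqref{form}.
\end{proof}

The next lemma computes the effect of the handles. For $4\leq R<\rho/\ep$, let $\cN\subset X$ be the union over $x\in P$ of the sets $\{\ep\leq r<R\ep\}$. Since $\hat g$ is flat there, the contribution of $\cN$ to \eqref{form} is
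$$\cQ_\cN(u):=a\int_\cN|du|^2-\frac{a(n-2)}{2\ep}\int_{\partial X}u^2.$$

\begin{lemma}\label{neck}
Suppose that $u\in\cH$ equals a constant $c_x$ on $\partial B(x,R\ep)$, for each $x\in P$. Then $u=H+w$ on $\cN$, where $|H|\leq2(|c_x|+|c_{x'}|)$ on $\cN\cap B(x,R\ep)$ and
$$\cQ_\cN(u)\geq-\kappa\sum_xc_xc_{x'}+Y_n\|w\|^2_{L^p(\cN)}.$$
\end{lemma}

\begin{proof}
Put $q:=R^{2-n}\leq\frac14$. Near $x$, define
$$H:=b_x+b_{x'}\Big(\frac\ep r\Big)^{n-2},\qquad\text{where}\quad b_x:=\frac{c_x-qc_{x'}}{1-q^2}.$$
This function is harmonic and satisfies the stated bound. It equals $c_x$ for $r=R\ep$ and $b_x+b_{x'}$ for $r=\ep$. So its traces on paired spheres agree, and $w:=u-H$, extended by zero, belongs to $\cH$.

On $\partial B(x,\ep)$ we have
$$\partial_rH+\frac{n-2}{2\ep}H=\frac{n-2}{2\ep}(b_x-b_{x'}),$$
which changes sign when $x$ and $x'$ are exchanged. If $\phi\in H^1(\cN)$ has matching traces, the terms on $\partial X$ in Green's formula therefore cancel in pairs. The associated bilinear form is thus
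$$\cQ_\cN(H,\phi)=a\sum_x\int_{\partial B(x,R\ep)}\phi\,\partial_rH.$$
Taking $\phi=w$ gives $\cQ_\cN(u)=\cQ_\cN(H)+\cQ(w)$. Taking $\phi=H$ and using \eqref{kappa} gives
$$\cQ_\cN(H)=-\kappa\sum_xc_xb_{x'}=-\kappa\sum_xc_xc_{x'}+\frac{\kappa q}{1-q^2}\Big(\sum_xc_x^2-q\sum_xc_xc_{x'}\Big).$$
The last bracket is nonnegative.

Finally, the image of $\cN$ in $(M_\ell,G_\nu)$ is a disjoint union of $\ell$ necks $\cN_i$. Each is conformal to the Euclidean annulus $\{\ep/R<|z|<R\ep\}$, and $w/\psi\in H^1_0(\cN_i)$. Hence $\cQ(w)\geq Y_n\sum_i\|w\|^2_{L^p(\cN_i)}\geq Y_n\|w\|^2_{L^p(\cN)}$, because $p\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{handles}}
We claim that, for all large $\nu$,
$$\cQ(u)\geq\Lambda\|u\|_p^2\qquad\text{whenever }u\in\cH\text{ and }\int_Xu\,dv_g=0.$$
This proves the theorem with $G=G_\nu$. Suppose that the claim fails. Along a sequence $\nu\to\infty$ there are then functions $u=u_\nu\in\cH$ with
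$$\int_Xu\,dv_g=0,\qquad\|u\|_p=1,\qquad\cQ(u)<\Lambda.$$
By H\"older's inequality and Lemma \ref{coercive}, $\|u\|_{H^1(X)}\leq C$.

Fix an integer $J\geq1$, and take $\nu$ so large that $4^{2J}\ep<\rho$. The constants $C$ do not depend on $J$ or $\nu$, and $o(1)$ refers to $\nu\to\infty$ with $J$ fixed.

\medskip\noindent\textbf{Step 1: We make $u$ constant at the ends of the necks.}
Let $W_x$ be the annulus $\{R\ep/2<r<2R\ep\}$ around $x$. For the $J$ values $R=4^J,4^{J+1},\dots,4^{2J-1}$, the sets $\bigcup_xW_x$ are disjoint. So one of these values, which may depend on $\nu$, satisfies
\begin{equation}\label{pigeon}
\sum_x\int_{W_x}\big(|du|^2+|u|^p\big)\leq\frac CJ.
\end{equation}
We use this $R$ from now on. Let $c_x$ be the mean of $u$ on $W_x$. By Jensen's inequality,
\begin{equation}\label{cx}
\sum_x(R\ep)^n|c_x|^p\leq\frac CJ.
\end{equation}
Fix $\zeta\in C_c^\infty(\frac12,2)$ with $\zeta(1)=1$. Define $\hat u\in\cH$ by $\hat u:=u-\zeta\big(\frac r{R\ep}\big)(u-c_x)$ on $W_x$, and $\hat u:=u$ elsewhere. Then $\hat u=c_x$ on $\partial B(x,R\ep)$. The Poincar\'e and Sobolev inequalities on a Euclidean annulus give, by scaling,
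$$\|d(\hat u-u)\|_{L^2(W_x)}+\|\hat u-u\|_{L^p(W_x)}\leq C\|du\|_{L^2(W_x)}.$$
We sum the squares over $x$ and use \eqref{pigeon} and $p\geq2$. By Lemma \ref{coercive}, the bilinear form of $\cQ$ is uniformly bounded in the $H^1$ norm. We obtain
\begin{equation}\label{hatu}
\|\hat u-u\|_{H^1}+\|\hat u-u\|_p\leq CJ^{-1/2},\qquad\cQ(\hat u)\leq\Lambda+CJ^{-1/2}.
\end{equation}

\noindent\textbf{Step 2: We separate $M$ from the necks.}
Define $v\in H^1(M)$ by $v:=\hat u$ on $X\setminus\cN$ and $v:=c_x$ on $B(x,R\ep)$. By \eqref{cx} and \eqref{hatu}, $\|v\|_{H^1}+\|v\|_p\leq C$. The functions $u$ and $v$ agree outside the balls $B(x,2R\ep)$, whose total volume is at most $C(R\ep/\rho)^n=o(1)$. Both are bounded in $L^p$, so
\begin{equation}\label{mean}
\int_Mv\,dv_g=o(1).
\end{equation}
Write $\hat u=H+w$ on $\cN$, as in Lemma \ref{neck}. That lemma and \eqref{C0} give
\begin{equation}\label{split}
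\cQ(\hat u)\geq a\|dv\|_2^2-C_0\|v\|_2^2-\kappa\sum_xc_xc_{x'}+Y_n\|w\|_p^2.
\end{equation}
By \eqref{cx}, $\|H\|_{L^p(\cN)}\leq CJ^{-1/p}$. So the function equal to $v$ on $X\setminus\cN$ and to $w$ on $\cN$ lies within $CJ^{-1/p}$ of $u$ in $L^p$. Consequently
\begin{equation}\label{mass}
\|v\|_p^2+\|w\|_p^2\geq\big(\|v\|_p^p+\|w\|_p^p\big)^{2/p}\geq1-CJ^{-1/p}.
\end{equation}

\noindent\textbf{Step 3: We replace the sum by $K[v]$.}
For $\phi\in L^2(M)$, let $\bar\phi_x$ be its mean on the annulus $\{\rho/2<r<\rho\}$ around $x$. Put $K_\nu[\phi]:=\kappa\sum_x\bar\phi_x\bar\phi_{x'}$. Since $\rho^n=c_1\kappa$, Jensen's inequality gives
\begin{equation}\label{L2}
\kappa\sum_x\bar\phi_x^2\leq C\|\phi\|_2^2.
\end{equation}
So the quadratic forms $K_\nu$ are uniformly bounded on $L^2(M,g)$. By Lemma \ref{points}(2), $K_\nu[\phi]\to K[\phi]$ for continuous $\phi$. It follows that $K_\nu\to K$ uniformly on compact subsets of $L^2(M,g)$. By Rellich's theorem the convergence is uniform on bounded subsets of $H^1(M,g)$. Thus $K_\nu[v]=K[v]+o(1)$.

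Next, apply \eqref{radial} to $v$ with $s=R\ep$, and average over $s'\vartheta\in\{\rho/2<r<\rho\}$. This gives $(c_x-\bar v_x)^2\leq C(R\ep)^{2-n}\int_{B(x,\rho)}|dv|^2$. By \eqref{kappa},
$$\kappa\sum_x(c_x-\bar v_x)^2\leq CR^{2-n}\|dv\|_2^2\leq C\,4^{-J}.$$
Together with \eqref{L2} and the Cauchy--Schwarz inequality, this shows that
\begin{equation}\label{sum}
\Big|\kappa\sum_xc_xc_{x'}-K[v]\Big|\leq C\,2^{-J}+o(1).
\end{equation}

\noindent\textbf{Step 4: Conclusion.}
By \eqref{C0}, computing the norms of $v$ with $g$ instead of $\hat g$ changes them by $o(1)$. We insert \eqref{sum} in \eqref{split}, and apply Lemma \ref{kernel} and \eqref{mean}. As $Y_n>\Lambda'$, we get
$$\cQ(\hat u)\geq\Lambda'\big(\|v\|_p^2+\|w\|_p^2\big)-C\,2^{-J}-o(1).$$
Now use \eqref{hatu} and \eqref{mass}, and let $\nu\to\infty$. The result is $\Lambda\geq\Lambda'-CJ^{-1/p}$, with $C$ independent of $J$. For large $J$ this contradicts $\Lambda<\Lambda'$.\qed

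\section{Some applications}

\subsection{Negative eigenvalues of the Yamabe operator}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main} there is a metric $g_0$ on $M$ with $\lambda_2(g_0)>0$. If $\lambda_1(g_0)<0$, the first assertion holds. Otherwise we argue as in \cite{HP}. Join $g_0$ by a segment $(g_t)$ to a metric $g_1$ of negative scalar curvature, which exists by \cite{Aubin}. Let $t_0$ be the largest $t$ with $\lambda_1(g_t)\geq0$. As $M$ is connected, the first eigenvalue is simple, so $0=\lambda_1(g_{t_0})<\lambda_2(g_{t_0})$. For $t$ slightly larger than $t_0$ we get $\lambda_1(g_t)<0<\lambda_2(g_t)$.

Henry and Petean \cite[Theorem 1.1]{HP} proved the following. If some Yamabe operator on a closed connected manifold has exactly $j_0$ nonpositive eigenvalues, then for each $j\geq j_0$ some Yamabe operator has exactly $j$ negative eigenvalues. The second assertion is the case $j_0=1$.
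\end{proof}

\begin{corollary}
Every closed connected manifold of dimension $n\geq4$ has a metric of constant scalar curvature $-n(n-1)$ whose first positive Laplace eigenvalue exceeds $n(n-2)/4$.
\end{corollary}

\begin{proof}
A conformal class with $\lambda_1<0<\lambda_2$ contains a metric $g$ with $\Scal_g=-n(n-1)$; see \cite{Aubin}. For this metric $L_g=a\big(\Delta_g-\frac{n(n-2)}4\big)$, and $\lambda_2(g)>0$.
\end{proof}

\subsection{The sign and size of $\sigma_2$}

\begin{corollary}
Let $M$ be a closed manifold of dimension $n\geq4$.
\begin{enumerate}
\item We have $\sigma_2(M)>0$ if and only if at most one component of $M$ has no metric of positive scalar curvature.
\item If $M$ is connected and has no metric of positive scalar curvature, then
$$\frac{n-4}{n-2}\,Y_n\leq\Lambda_{n,1}\leq\sigma_2(M)\leq Y_n.$$
\end{enumerate}
\end{corollary}

\begin{proof}
Part (2) follows from Theorem \ref{main} and Lemma \ref{basic}(4).

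For (1), each component without a metric of positive scalar curvature contributes a nonpositive eigenvalue to every $L_g$. So the condition is necessary. Conversely, by Theorem \ref{main} we may assume that $M=M'\amalg M''$, where $M'$ is connected and $M''$ has a metric $g''$ of positive scalar curvature. Choose $g'$ on $M'$ with $E_2(M',g')>0$. A potential of index at least two on $M$ has index at least two on $M'$ or at least one on $M''$. Hence
$$E_2(M,g'\amalg g'')\geq\min\big(E_2(M',g'),E_1(M'',g'')\big)>0.\qedhere$$
\end{proof}

\end{document}
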